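\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumpt}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\BM}{\mathsf{BM}_d}
\newcommand{\BI}{\mathsf{BI}_d}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Pn}{{}_{(n)}P_n}
\newcommand{\pin}{{}_{(n)}\pi_n}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\tail}{\overline{\pi}}

\title{Optimal error bounds for augmented truncations of discrete-time Markov chains under subgeometric drift conditions}
\author{Claude}
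\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case total variation error of the last-column-block-augmented truncation of a block-monotone Markov chain under the drift condition $Pv\le v-\phi\circ v+b1_0$. Let $R$ be the least value of $v$ outside the retained levels. Then the error is at most $2(b-\phi(1))(R-1)^{-1}\int_1^R dy/\phi(y)$. For concave $\phi$, a discrete version of this bound equals the supremum of the error, for all values of the parameters. No other approximation based on the truncation at level $n$ can reduce the worst case by more than the factor $1-1/n$. The bound remains valid asymptotically, with the same constant, without monotonicity. For GI/G/1-type chains with an aperiodic kernel and finite first moments, we show that the error has the order of the stationary mass above level $n$, and is asymptotic to twice that mass when the stationary distribution is long-tailed.
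\end{abstract}

\section{Introduction}

This paper is concerned with the error made when an infinite block-structured Markov chain is replaced by a finite one. The states are pairs of a level and a phase. The last-column-block-augmented northwest-corner truncation (LC-block-augmented truncation) at level $n$ redirects to level $n$ every transition that would end above it, and keeps the phase. For block-monotone chains it is, in the sense of block-wise dominance, the best block augmentation \cite{LZ00}. One would like to know how far its stationary vector $\pin$ is from the stationary vector $\pi$ of the original chain.

Tweedie \cite{Twe98} bounded $\|\pin-\pi\|$ for monotone, geometrically ergodic chains, and Liu \cite{Liu10} did so in the polynomial case. Masuyama treated block-monotone chains, first under a geometric drift condition \cite{M15} and then under the subgeometric drift condition of Douc et al.\ \cite{DFMS04}. The latter result \cite[Theorem 3.1]{M16} is our starting point. It states that, for all $m,n\in\bbN$,
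\begin{equation}\label{old}
\|\pin-\pi\|\le \frac{8\,v(1,\varpi)}{r_\phi(m-1)}+2mb\sum_{i\in\bbD}\frac1{\phi(v(n,i))},
\end{equation}
in notation recalled below. Its proof compares the two chains over a fixed time horizon $m$.

Later work has mainly sought to dispense with monotonicity. Masuyama \cite{M17} and Liu and Li \cite{LL18} obtained bounds from the Poisson equation and other perturbation arguments. The bounds of \cite{M17} involve either $\pin$ or a second Lyapunov function. Infanger, Glynn and Liu \cite{IGL22} proved convergence for truncations to sublevel sets of a Lyapunov function. Infanger and Glynn \cite{IG22} and Glynn and Zheng \cite{GZ25} derived a posteriori bounds by splitting regenerative cycles at the exit from the truncation set. For geometrically ergodic chains restricted to $\{v\le R\}$, Medina-Aguayo, Rudolf and Schweizer \cite{MRS20} proved a bound of order $(\log R)/R$. To our knowledge, the best possible a priori bound has not been identified, even in order of magnitude, for subgeometric drift.

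We identify it here, including the constant. If $R$ is the least value of $v$ above level $n$, the worst-case error is asymptotically $2(b-\phi(1))R^{-1}\int_1^R dy/\phi(y)$, and we also give its exact value. For $\phi(x)\asymp x^a$ with $0<a<1$, this replaces the order $R^{-a^2}$ of \eqref{old} by $R^{-a}$. We use two known tools: the pathwise ordering of block-monotone chains \cite{M15}, and the concave transform of $v$ from \cite{DFMS04}. The new step is to bound the fraction of time during which the coupled chains can differ, by means of a potential that changes form when the truncation first acts. No time horizon is needed.

A worst-case bound need not be attained by a particular model, so we also find the true order of the error for GI/G/1-type chains. The closest earlier result is the convergence formula of Masuyama, Katsumata and Kimura \cite{MKK18} for M/G/1-type chains, obtained under second-moment and subexponentiality conditions. Ouchi and Masuyama \cite{OM23} give a total variation formula for a different truncation of M/G/1-type chains. Our result allows unbounded jumps in both directions, needs only first moments, and covers light as well as heavy tails.

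Section~\ref{s2} contains the notation and the coupling. Section~\ref{s3} proves the main bound and its optimality. Section~\ref{s4} relaxes the drift condition and removes monotonicity. Section~\ref{s5} treats GI/G/1-type chains, and Section~\ref{s6} concludes. Two proofs are placed in appendices.

\section{Preliminaries}\label{s2}

Let $\bbD=\{1,\dots,d\}$, $\bbF=\bbZ_+\times\bbD$ and $\bbF^{\le n}=\{0,\dots,n\}\times\bbD$. Throughout, $P$ is an irreducible, positive recurrent stochastic matrix on $\bbF$, with $d\times d$ blocks $P(k;\ell)$ and stationary vector $\pi$. For $n\in\bbN$, the LC-block-augmented truncation $\Pn$ has blocks $P(k;\ell)$ for $\ell<n$, blocks $\sum_{m\ge n}P(k;m)$ for $\ell=n$, and zero blocks for $\ell>n$. We write $\pin$ for any of its stationary vectors. We write $\|\cdot\|$ for the $\ell^1$ norm, $e$ for a column vector of ones, and $1_K$ for the indicator vector of $\bbF^{\le K}$.

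A stochastic matrix $\wt P$ is \emph{block monotone} ($\wt P\in\BM$) if $\sum_{m\ge\ell}\wt P(k;m)$ is entrywise nondecreasing in $k$ for each $\ell$. It \emph{dominates $P$ block-wise} ($P\prec_d\wt P$) if $\sum_{m\ge\ell}P(k;m)\le\sum_{m\ge\ell}\wt P(k;m)$ for all $k,\ell$. A column vector $v$ is \emph{block increasing} ($v\in\BI$) if $v(k,i)$ is nondecreasing in $k$ for each $i$.

Suppose that $P\prec_d\wt P\in\BM$. Two stochastic matrices that are ordered entrywise are equal. Hence $\sum_mP(k;m)$ and $\sum_m\wt P(k;m)$ are one matrix $\Psi$, independent of $k$. Let $\varpi$ be its stationary vector, and put $v(k,\varpi)=\sum_i\varpi(i)v(k,i)$.

Fix $n$. For a chain on $\bbF$ with level process $\{X_\nu\}$, call the time $\nu$ \emph{marked} if there is $s\le\nu$ such that $X_s>n$ and $X_t\ge1$ for all $s\le t\le\nu$. Thus a mark appears when the level exceeds $n$, and disappears at the next visit to level $0$. Let $\chi_\nu$ be the indicator that $\nu$ is marked, and put
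\[
\overline\chi=\limsup_{T\to\infty}\frac1T\sum_{\nu<T}\PP(\chi_\nu=1).
\]

\begin{lemma}\label{coupling}
Suppose that $P\prec_d\wt P\in\BM$ and that $\wt P$ is irreducible. Then $\pin$ is unique and $\|\pin-\pi\|\le2\overline\chi$, where $\overline\chi$ refers to the $\wt P$-chain started from $(0,1)$.
\end{lemma}

\begin{proof}
We use the quantile coupling, as in \cite[Lemma A.1]{M15}. Let $\{J_\nu\}$ be a $\Psi$-chain and let $\{U_\nu\}$ be independent uniform variables, independent of $\{J_\nu\}$. Given $(J_\nu,J_{\nu+1})$, let $F_k$ and $\wt F_k$ be the quantile functions of the next level from level $k$ under $P$ and $\wt P$. The hypotheses say that $F_k\le\wt F_k\le\wt F_{k+1}$. From a common initial level, put
\[
X_{\nu+1}=F_{X_\nu}(U_\nu),\qquad Y_{\nu+1}=\min\{n,F_{Y_\nu}(U_\nu)\},\qquad \wt X_{\nu+1}=\wt F_{\wt X_\nu}(U_\nu).
\]
Together with $J_\nu$, these are chains with matrices $P$, $\Pn$ and $\wt P$, and $X_\nu,Y_\nu\le\wt X_\nu$. So $(0,1)$ is accessible from every state under $\Pn$, and $\pin$ is unique.

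Now start from $(0,1)$ and mark times according to $\wt X$. If $\chi_{\nu+1}=0$, then either $\wt X_{\nu+1}=0$, or $\chi_\nu=0$ and $\wt X_{\nu+1}\le n$. By induction, $X_\nu=Y_\nu$ whenever $\chi_\nu=0$. The laws of $(X_\nu,J_\nu)$ and $(Y_\nu,J_\nu)$ are therefore at distance at most $2\PP(\chi_\nu=1)$. Their Ces\`aro means converge to $\pi$ and $\pin$.
\end{proof}

\section{Main result}\label{s3}

We work under the following drift condition.

\begin{assumpt}\label{drift}
There are $b>0$, $v\in\BI$ with $v\ge e$, and a nondecreasing function $\phi:[1,\infty)\to(0,\infty)$ such that
\begin{equation}\label{D}
Pv\le v-\phi\circ v+b1_0 .
\end{equation}
\end{assumpt}

In \cite{M16} it is assumed in addition that $\phi$ is concave and differentiable with $\phi'(x)\to0$. Put
\[
\beta=b-\phi(1),\qquad R_n=\min_{i\in\bbD}v(n+1,i),\qquad H_\phi(x)=\int_1^x\frac{dy}{\phi(y)},
\]
and let $\psi(x)=x-\phi(x)$ and $\calE=\{x\ge1:\psi(x)\ge1\}$. By \eqref{D} we have $Pv\le v+\beta e$. Iterating this shows that $\beta\ge0$. Outside level $0$ the values of $v$ lie in $\calE$, so $R_n\in\calE$ and $R_n>1$. Since $\phi$ is nondecreasing, $H_\phi$ is concave and
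\begin{equation}\label{tangent}
H_\phi(y)\le H_\phi(x)+\frac{y-x}{\phi(x)},\qquad x,y\ge1 .
\end{equation}
The rate function in \eqref{old} is $r_\phi=\phi\circ H_\phi^{-1}$.

The exact bound requires a discrete version of $H_\phi$. Suppose that $\phi$ is concave and $\calE\neq\emptyset$. Then $\psi$ is convex and $\psi(1)<1$. So $\calE$ is a closed half-line, which $\psi$ maps increasingly onto $[1,\infty)$. Define
\[
x_0=1,\qquad x_{k+1}-\phi(x_{k+1})=x_k\quad(k\in\bbZ_+),
\]
so that $\calE=[x_1,\infty)$. Let $\Gamma_\phi$ be the piecewise linear function with $\Gamma_\phi(x_k)=k$, and let $h_\phi=1+\Gamma_\phi\circ\psi$ on $\calE$. For $R\in\calE$ and $y\ge1$, put
\begin{equation}\label{Theta}
w_R(y)=\sup_\xi\EE[h_\phi(\xi);\,\xi\ge R],\qquad \Theta(R)=w_R(1+\beta).
\end{equation}
The supremum is over random variables $\xi\ge1$ that take finitely many values and satisfy $\EE\xi\le y$.

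\begin{lemma}\label{grid}
Let $\phi$ be concave and $R\in\calE$.
\begin{enumerate}
\item[(i)] $\Gamma_\phi$ is concave, $\Gamma_\phi\le H_\phi$, and $h_\phi\le\Gamma_\phi$ on $\calE$.
\item[(ii)] $w_R$ is concave and nondecreasing, $w_R(1)=0$, $w_R\le\Gamma_\phi$, and $h_\phi\le w_R$ on $[R,\infty)$.
\item[(iii)] $\Theta$ is nonincreasing and $\Theta(R)\le\beta\Gamma_\phi(R)/(R-1)$. If $k\ge1$ and $x_k\ge1+\beta$, then $\Theta(x_k)=\beta k/(x_k-1)$.
\item[(iv)] If $\beta>0$ and $\phi(x)/x\to0$, then $\Theta(R)\sim\beta H_\phi(R)/R$ as $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $(x_k,x_{k+1})$ the slope of $\Gamma_\phi$ is $1/\phi(x_{k+1})$. This gives the first two claims. If $x=tx_k+(1-t)x_{k+1}$ with $k\ge1$ and $t\in[0,1]$, then $\psi(x)\le tx_{k-1}+(1-t)x_k$ by convexity. Hence $h_\phi(x)\le\Gamma_\phi(x)$.

(ii) Concavity follows by mixing two variables $\xi$, and $w_R\le\Gamma_\phi$ follows from (i) and Jensen's inequality. The other claims are immediate from \eqref{Theta}.

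(iii) Monotonicity is clear. For $x\ge R$ we have $h_\phi(x)\le\Gamma_\phi(x)\le(x-1)\Gamma_\phi(R)/(R-1)$, which gives the inequality. For the equality, note that $h_\phi(x_k)=k$ and take $\xi\in\{1,x_k\}$ with mean $1+\beta$.

(iv) We have $x_{k+1}/x_k\to1$. By concavity, $1\le\phi(x_{k+1})/\phi(x_k)\le(x_{k+1}-1)/(x_k-1)\to1$. Hence $H_\phi(x_{k+1})-H_\phi(x_k)\to1$ and $H_\phi(x_k)\sim k$. Now use (iii).
\end{proof}

The next lemma is the key estimate. It needs neither monotonicity nor irreducibility.

\begin{lemma}\label{key}
Let $Q$ be a stochastic matrix on $\bbF$ such that $Qv\le v-\phi\circ v+b1_0$. Here $\phi$ is positive and nondecreasing, $v\ge e$, and $v\ge R>1$ above level $n$. Let $\Gamma$ and $w$ be concave nondecreasing functions on $[1,\infty)$ with $w(1)=0$ and $w\le\Gamma$. Suppose that $h=1+\Gamma\circ\psi$ satisfies
\[
h\le\Gamma\ \text{ on }\calE,\qquad h\le w\ \text{ on }\calE\cap[R,\infty).
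\]
Then, for the $Q$-chain with any initial distribution,
\begin{equation}\label{key1}
\overline\chi\le\frac{\theta}{1+\theta},\qquad\text{where }\theta=w(1+\beta).
\end{equation}
In particular,
\begin{equation}\label{key2}
\overline\chi\le\frac{\beta H_\phi(R)}{R-1}.
\end{equation}
\end{lemma}

\begin{proof}
By the reverse Fatou lemma we may assume that the initial state is fixed. Let $\{\mathcal F_\nu\}$ be the filtration of the chain, and let $V_\nu$ be the value of $v$ at time $\nu$. At marked times the level is positive, so $V_\nu\in\calE$. Define
\[
W_\nu=\begin{cases}h(V_\nu),&\chi_\nu=1,\\ w(V_\nu),&\chi_\nu=0.\end{cases}
\]
In both cases $0\le W_\nu\le\Gamma(V_\nu)$. On $\{\chi_\nu=1\}$, Jensen's inequality and the drift condition give
\[
\EE[W_{\nu+1}\mid\mathcal F_\nu]\le\Gamma(\psi(V_\nu))=W_\nu-1 .
\]
On $\{\chi_\nu=0\}$, the time $\nu+1$ can be marked only if the new level exceeds $n$. In that case $V_{\nu+1}\in\calE\cap[R,\infty)$. So $W_{\nu+1}\le w(V_{\nu+1})$ on $\{\chi_\nu=0\}$, and there
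\begin{equation}\label{unmarked}
\EE[W_{\nu+1}\mid\mathcal F_\nu]\le w(V_\nu+\beta)\le w(V_\nu)+w(1+\beta)=W_\nu+\theta .
\end{equation}
The second inequality uses concavity and $w(1)=0$. Summing over $\nu<T$, we obtain
\[
0\le\EE W_T\le W_0+\theta T-(1+\theta)\sum_{\nu<T}\PP(\chi_\nu=1),
\]
which proves \eqref{key1}.

For \eqref{key2}, take $\Gamma=H_\phi$ and $w(x)=\min\{H_\phi(x),\lambda(x-1)\}$ with $\lambda=H_\phi(R)/(R-1)$. Then $h\le H_\phi$ by \eqref{tangent}, $w=H_\phi$ on $[R,\infty)$ by concavity, and $\theta\le\lambda\beta$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Suppose that $P\in\BM$ and that Assumption~\ref{drift} holds. Then, for all $n\in\bbN$,
\begin{equation}\label{main1}
\|\pin-\pi\|\le\frac{2\beta H_\phi(R_n)}{R_n-1}.
\end{equation}
If $\phi$ is concave, then the following sharper bound holds:
\begin{equation}\label{main2}
\|\pin-\pi\|\le\frac{2\Theta(R_n)}{1+\Theta(R_n)}.
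\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{coupling} with $\wt P=P$, and Lemma~\ref{key} with $Q=P$ and $R=R_n$. Then \eqref{key2} gives \eqref{main1}. By Lemma~\ref{grid}, the pair $\Gamma=\Gamma_\phi$, $w=w_{R_n}$ is admissible in Lemma~\ref{key}, and \eqref{key1} gives \eqref{main2}.
\end{proof}

\begin{rem}\label{compare}
We compare this with \eqref{old}. The function $w$ used for \eqref{key2} is $\lambda$-Lipschitz. So $\theta$ in \eqref{unmarked} can be replaced by $\lambda$ times the value of $(Pv-v)^+$ at the current state. This value is $0$ outside level $0$, and at $(0,i)$ it is at most $(Pv)(1,i)\le v(1,i)$. Averaging over the phase process shows that \eqref{main1} holds with $\beta_*=\min\{\beta,v(1,\varpi)\}$ in place of $\beta$. Using \eqref{tangent} at $x=H_\phi^{-1}(m-1)$, we get
\[
\|\pin-\pi\|\le\frac{2\beta_*H_\phi(R_n)}{R_n-1}\le\frac{2\beta_*}{r_\phi(m-1)}+\frac{2\beta_*(m-1)}{R_n-1}.
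\]
Since $R_n-1\ge\phi(R_n)$, this is smaller than \eqref{old} for all $m$ and $n$. When $\min_iv(n,i)\asymp R_n=R$, the orders are as follows ($0<a<1$, $\gamma>0$).
\begin{center}
\begin{tabular}{c|c|c}
order of $\phi(x)$ & \eqref{old} with the best $m$ & Theorem~\ref{main}\\ \hline
$(\log x)^\gamma$ & $(\log\log R)^{-\gamma}$ & $(\log R)^{-\gamma}$\\
$x^a$ & $R^{-a^2}$ & $R^{-a}$\\
$x(\log x)^{-\gamma}$ & $(\log R)^{2\gamma+1}/R$ & $(\log R)^{\gamma+1}/R$
\end{tabular}
\end{center}
\end{rem}

The bound \eqref{main2} cannot be lowered for any value of the parameters. Nor can one gain much by changing the method of approximation.

\begin{theorem}\label{exact}
Fix a concave nondecreasing $\phi>0$, $b>\phi(1)$, $R\in\calE$ and $n\in\bbN$. Let $\mathcal C$ be the class of pairs $(P,v)$, of any block size, such that $P$ is irreducible and block monotone, Assumption~\ref{drift} holds with this $\phi$ and $b$, and $R_n\ge R$. Then
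\begin{equation}\label{exact1}
\sup_{\mathcal C}\|\pin-\pi\|=\frac{2\Theta(R)}{1+\Theta(R)}.
\end{equation}
Moreover, every rule that assigns a probability vector $\mu(\Pn,v)$ to the data $(\Pn,v)$ satisfies
\begin{equation}\label{exact2}
\sup_{\mathcal C}\|\mu(\Pn,v)-\pi\|\ge\Bigl(1-\frac1n\Bigr)\frac{2\Theta(R)}{1+\Theta(R)}.
\end{equation}
\end{theorem}

\begin{proof}
The upper bound in \eqref{exact1} follows from \eqref{main2}. For the lower bounds, let $\xi$ take finitely many values in $\{1\}\cup[R,\infty)$, with $\EE\xi\le1+\beta$. Put $\theta=\EE[h_\phi(\xi);\xi\ge R]$ and $\vartheta=\theta/(1+\theta)$. The supremum of $\theta$ over such $\xi$ is $\Theta(R)$. Choose $k\ge1$ with $\xi\le x_k$.

\emph{Construction.} The phases are $0,1,\dots,k$, together with a phase $\langle x\rangle$ for each value $x\ge R$ of $\xi$. Put $u(j)=x_j$ and $u(\langle x\rangle)=x$. Choose $c\ge R$ with $\psi(c)\ge1+\beta$. Define $v(0,0)=1$ and $v(\ell,0)=c$ for $\ell\ge1$. For a phase $i\ne0$, define $v(\ell,i)=u(i)$ if $\ell\le n$, and $v(\ell,i)=\max\{u(i),R\}$ if $\ell>n$. Then $v$ is block increasing and $R_n\ge R$. Since $\beta>0$, there is a strictly positive probability vector $\eta$ on $\bbF$ with $\eta v\le1+\beta$.

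For $s\in\{1,\dots,n\}$ and $\delta\in(0,1)$, define $P^{(s)}$ by the following rules.
\begin{enumerate}
\item[(a)] From $(\ell,0)$, with probability $\delta$ draw the next state from $\eta$. Otherwise draw $\xi$, and go to $(0,0)$ if $\xi=1$ and to $(n+s,\langle\xi\rangle)$ if $\xi\ge R$.
\item[(b)] From $(\ell,\langle x\rangle)$, go to level $\min\{(\ell-n)^+,n\}$. Write $\psi(x)=tx_j+(1-t)x_{j+1}$ with $0\le j<k$ and $t\in[0,1]$. The new phase is $j$ with probability $t$, and $j+1$ otherwise.
\item[(c)] From $(\ell,j)$ with $1\le j\le k$, go to level $\min\{\ell,n\}$ and phase $j-1$.
\end{enumerate}
In (b) and (c), the new level is replaced by $0$ if the new phase is $0$.

The phase transitions do not depend on the level. Given the phases, the new level is either independent of the old level or a nondecreasing function of it. So $P^{(s)}$ is block monotone. It is irreducible because phase $0$ is always reached and $\eta$ is strictly positive. In phase $0$ we have $P^{(s)}v\le1+\beta$, which equals $\psi(1)+b$ and is at most $\psi(c)$. In a phase $i\neq0$ we have $(P^{(s)}v)(\ell,i)=\psi(u(i))\le\psi(v(\ell,i))$. Thus $(P^{(s)},v)\in\mathcal C$.

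\emph{Stationary vectors.} Let $\bbT_s$ consist of the states $(n+s,\langle x\rangle)$ and $(s,j)$, $1\le j\le k$. The sets $\bbT_1,\dots,\bbT_n$ are disjoint. The chain regenerates after each visit to phase $0$. From phase $\langle x\rangle$, the mean time to reach phase $0$ is $1+\Gamma_\phi(\psi(x))=h_\phi(x)$. So a cycle that does not use $\eta$ consists of $\theta$ steps in $\bbT_s$ on average, followed by one step at $(0,0)$. Every cycle has length at most $k+2$. Hence the stationary vector $\pi^{(s)}$ satisfies
\[
\pi^{(s)}(\bbT_s)\to\vartheta,\qquad\pi^{(s)}(0,0)\to1-\vartheta\qquad(\delta\to0).
\]
The truncation $\Pn$ does not depend on $s$. Under $\Pn$, a cycle that does not use $\eta$ visits only level $0$ and the states $(n,\langle x\rangle)$. So $\pin(\bbT_s)\to0$, and $\liminf_{\delta\to0}\|\pin-\pi^{(s)}\|\ge2\vartheta$. This proves \eqref{exact1}.

Finally, let $\mu=\mu(\Pn,v)$ and $a=1-\mu(0,0)$. Some $s$ has $\mu(\bbT_s)\le a/n$. For this $s$, as $\delta\to0$,
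\[
\tfrac12\|\mu-\pi^{(s)}\|\ge(a-\vartheta)^++\vartheta-\frac an-o(1)\ge\Bigl(1-\frac1n\Bigr)\vartheta-o(1).
\]
This proves \eqref{exact2}.
\end{proof}

The construction above uses many phases. Asymptotically, one phase is enough, and the rate cannot be improved even for a single chain.

\begin{theorem}\label{scalar}
Let $d=1$ and $b>\phi(1)$. Let $\phi>0$ be concave and nondecreasing, with $\phi(x)\to\infty$ and $\phi(x)/x\to0$. There is an unbounded nondecreasing $v\ge e$ such that the class $\mathcal M$ of irreducible monotone matrices satisfying \eqref{D} has the following properties.
\begin{enumerate}
\item[(i)] $\sup_{P\in\mathcal M}\|\pin-\pi\|\sim2\beta H_\phi(R_n)/R_n$ as $n\to\infty$ through odd integers.
\item[(ii)] For every positive sequence $\varepsilon_n\to0$, some $P\in\mathcal M$ satisfies $\|\pin-\pi\|\ge\varepsilon_nH_\phi(R_n)/R_n$ for infinitely many $n$.
\end{enumerate}
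\end{theorem}

The proof is given in Appendix~\ref{A}.

\begin{rem}
The drift condition bounds the mass of $\pi$ above level $n$ by $b/\phi(R_n)$, so one might expect an error of order $1/\phi(R_n)$. Theorem~\ref{main} confirms this in the first two rows of the table in Remark~\ref{compare}. Theorem~\ref{scalar}(ii) refutes it in the third. Theorems~\ref{main} and~\ref{exact} also cover geometric drift, $\phi(x)=(1-\gamma)x$ with $0<\gamma<1$. There $x_k=\gamma^{-k}$ and $\Theta(x_k)=\beta k/(\gamma^{-k}-1)$ for large $k$. So the logarithm in the known order $(\log R)/R$ is necessary.
\end{rem}

\section{Extension of the main result}\label{s4}

We give two extensions, keeping the definitions of $\beta$ and $R_n$. In both, $v\in\BI$, $v\ge e$, and $\phi$ is positive and nondecreasing. The first has the hypotheses of \cite[Theorem 4.1]{M16}, apart from the regularity of $\phi$.

\begin{theorem}\label{dominated}
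Suppose that $P\prec_d\wt P\in\BM$, that $\wt P$ is irreducible, and that
\[
\wt P^Mv\le v-\phi\circ v+b1_K
\]
for some $M\in\bbN$, $K\in\bbZ_+$ and $b>0$. If $K=0$, put $B=0$. If $K\ge1$, suppose that $B>0$ satisfies $B\wt P^M(K;0)e\ge be$. Then
\[
\|\pin-\pi\|\le2M(\beta+B)\,\frac{H_\phi(R_n)+B/\phi(1)}{R_n+B-1},\qquad n\in\bbN .
\]
\end{theorem}

\begin{proof}
As in \cite{M16}, let $\wt v=v+B(e-1_0)$. Put $\wt\phi(x)=\phi(\max\{1,x-B\})$. Then $\wt\phi\circ\wt v\le\phi\circ v$, and on level $k$ the vector $\wt P^M\wt v$ equals $\wt P^Mv+Be-B\wt P^M(k;0)e$. Block monotonicity gives $\wt P^M(k;0)e\ge\wt P^M(K;0)e$ for $k\le K$. Considering $k=0$, $1\le k\le K$ and $k>K$ in turn, we obtain
\[
\wt P^M\wt v\le\wt v-\wt\phi\circ\wt v+(b+B)1_0 .
\]
Also $H_{\wt\phi}(R_n+B)=H_\phi(R_n)+B/\phi(1)$. By \eqref{key2}, any $\wt P^M$-chain has
\[
\overline\chi\le\theta:=(\beta+B)\frac{H_\phi(R_n)+B/\phi(1)}{R_n+B-1}.
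\]

Now consider the $\wt P$-chain and its $M$ skeletons, observed at the times $r+M\bbZ_+$ for $0\le r<M$. Suppose that $\nu$ is marked for the full chain because of a time $s\le\nu$ with $\wt X_s>n$. Then, in the skeleton containing $s$, the last time not exceeding $\nu$ is marked. Each skeleton time arises in this way from at most $M$ values of $\nu$. So the number of marked times before $MT$ is at most $M$ times the total number of marked times among the first $T$ times of the $M$ skeletons. Hence the full chain has $\overline\chi\le M\theta$, and Lemma~\ref{coupling} applies.
\end{proof}

The second extension needs neither monotonicity nor domination. Let $o$ be a state of level $0$ at which $v$ attains its minimum $v_o$. Fix $K\in\bbZ_+$. For $z\in\bbF^{\le K}\setminus\{o\}$, let $a_z$ be the probability that the $P$-chain started from $z$ reaches $o$ before it returns to $z$ or leaves $\bbF^{\le N}$. By irreducibility, we can fix $N\ge K$ so that every $a_z$ is positive. Put $\kappa=\sum_z1/a_z$. This constant is computable from a finite corner of $P$.

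\begin{theorem}\label{general}
Suppose that $Pv\le v-\phi\circ v+b1_K$. If $n\ge N$ and $R_n>v_o$, then
\begin{equation}\label{general1}
\|\pin-\pi\|\le2\beta\,\frac{H_\phi(R_n)-H_\phi(v_o)+b\kappa/\phi(1)}{R_n-v_o}.
\end{equation}
In particular, if $\phi$ is concave and $R_n\to\infty$, then
\[
\limsup_{n\to\infty}\frac{R_n}{H_\phi(R_n)}\|\pin-\pi\|\le2\beta .
\]
If $d=1$ and $K=0$, then \eqref{main1} holds for all $n\in\bbN$ without monotonicity.
\end{theorem}

\begin{proof}
We split a regenerative cycle at its first exit from $\bbF^{\le n}$, as in \cite{IG22,GZ25}. Let $Q$ be $P$ or $\Pn$. Since $\Pn v\le Pv$, both satisfy the drift condition, and \eqref{tangent} gives
\[
Q(H_\phi\circ v)\le H_\phi\circ v-e+\frac b{\phi(1)}1_K .
\]
The two matrices give the same probability to a path that stays in $\bbF^{\le N}$, except that $\Pn$ may give it more. So under $Q$ the mean number of visits to $\bbF^{\le K}$ before hitting $o$ is at most $\kappa$, from any state. By Dynkin's formula, the mean time to hit $o$ from $z\ne o$ is at most $\Gamma(v(z))$, where
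\[
\Gamma(x)=H_\phi(x)-H_\phi(v_o)+b\kappa/\phi(1).
\]
In particular, $\pin$ is unique.

Start a $P$-chain $\{Z_\nu\}$ from $o$. Let $\tau$ be its return time to $o$, let $T$ be its exit time from $\bbF^{\le n}$, and put $\rho=\min\{\tau,T\}$. Let the truncated chain follow it up to time $T$, when the truncated chain moves instead to level $n$ in the same phase. Since $Pv\le v+\beta e$, optional stopping and Fatou's lemma give
\[
\EE[v(Z_T)-v_o;\,T<\tau]\le\beta\,\EE\rho .
\]
At time $T$, both chains are at states where $v$ is at most $v(Z_T)$. The function $\Gamma(x)/(x-v_o)$ is nonincreasing. So, for either chain, the part of the cycle after time $\rho$ has mean length at most
\[
\EE[\Gamma(v(Z_T));\,T<\tau]\le\theta\,\EE\rho,\qquad\theta:=\frac{\beta\,\Gamma(R_n)}{R_n-v_o}.
\]
By the cycle formula, both $\pi$ and $\pin$ dominate the measure
\[
z\mapsto\frac1{(1+\theta)\EE\rho}\,\EE\sum_{\nu<\rho}1\{Z_\nu=z\},
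\]
whose mass is $1/(1+\theta)$. Hence $\|\pin-\pi\|\le2\theta/(1+\theta)$, which implies \eqref{general1}.

The limit statement follows because $H_\phi$ is unbounded for concave $\phi$. If $d=1$ and $K=0$, then $\kappa=0$, we may take $N=0$, and $R_n>v_o$ by the drift condition. Concavity of $H_\phi$ then turns \eqref{general1} into \eqref{main1}.
\end{proof}

\section{Applications to GI/G/1-type Markov chains}\label{s5}

The preceding bounds apply with the Lyapunov functions built in \cite[Section 5]{M16}. For GI/G/1-type chains, however, the order of the error can be found exactly.

\subsection{General case}

Let $P(k;\ell)=A(\ell-k)$ for $k,\ell\ge1$. The blocks $P(k;0)$ and $P(0;\ell)$ are arbitrary, subject to $P$ being stochastic and irreducible. Block monotonicity is not assumed. Write $\wh A(z)=\sum_{k\in\bbZ}A(k)z^k$.

\begin{assumpt}\label{GIG1}
(i) $A=\wh A(1)$ is stochastic and irreducible, with stationary vector $\varpi$. (ii) The sums $\sum_k|k|A(k)$ and $\sum_\ell\ell P(0;\ell)$ are finite, and $\sigma=\varpi\sum_kkA(k)e<0$. (iii) $I-\wh A(z)$ is nonsingular for $|z|=1$, $z\ne1$.
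\end{assumpt}

Conditions (i) and (ii) imply positive recurrence \cite[Chapter XI, Proposition 3.1]{Asm03}. Condition (iii) is the usual aperiodicity of the kernel $\{A(k)\}$.

Let $\{(S_\nu,J_\nu)\}$ be the Markov additive process with this kernel and $S_0=0$. Write $\EE_j$ for expectation given $J_0=j$. Put $\tau_\ell=\inf\{\nu\ge0:S_\nu\le-\ell\}$, and let $O_\ell=-S_{\tau_\ell}-\ell$ be the undershoot. Below, $C$ denotes constants that depend only on $P$.

\begin{lemma}\label{passage}
Under Assumption~\ref{GIG1}, $\EE_j\tau_\ell$ and $\EE_jO_\ell$ are finite. As $\ell\to\infty$, $\EE_j\tau_\ell\sim\ell/|\sigma|$ and $\EE_jO_\ell=o(\ell)$.
\end{lemma}

\begin{proof}
Let $f$ solve $(I-A)f=\sum_kkA(k)e-\sigma e$. Then $S_\nu+f(J_\nu)-\sigma\nu$ is a martingale. Replace every increment below $-N$ by $-N$. This gives a larger process, with undershoots at most $N$ and drift $\sigma_N\to\sigma$. For large $N$, optional stopping of the corresponding martingale yields $|\sigma_N|\EE_j\tau_\ell\le\ell+C_N$, with $C_N$ independent of $\ell$. So $\EE_j\tau_\ell$ is finite and $\limsup\EE_j\tau_\ell/\ell\le1/|\sigma|$. Optional stopping of the original martingale now gives $|\sigma|\EE_j\tau_\ell=\ell+\EE_jO_\ell+O(1)$. Since $O_\ell\ge0$, the claims follow.
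\end{proof}

\begin{lemma}\label{Lip}
Under Assumption~\ref{GIG1}, let $g:\bbF\to[0,1]$ and $\overline g=g-(\pi g)e$. Fix a state $o$ of level $0$. Let $u(z)$ be the expected sum of $\overline g$ along the $P$-chain started from $z$, from time $0$ until just before its first visit to $o$ at a positive time. Then $(I-P)u=\overline g$ and
\[
|u(k,i)-u(\ell,j)|\le C(1+|k-\ell|),
\]
where $C$ does not depend on $g$.
\end{lemma}

The proof is given in Appendix~\ref{B}. Let $\tail(n)=\sum_{k>n}\sum_i\pi(k,i)$.

\begin{theorem}\label{thmGIG1}
Under Assumption~\ref{GIG1}, there is $C<\infty$ such that
\[
2\tail(n)\le\|\pin-\pi\|\le C\,\tail(n),\qquad n\in\bbN .
\]
If moreover $\tail(n+1)/\tail(n)\to1$, then $\|\pin-\pi\|\sim2\tail(n)$.
\end{theorem}

\begin{proof}
The lower bound holds for every probability vector supported on $\bbF^{\le n}$. For the upper bounds, put $\mu_n(\ell,j)=(\pin P)(n+\ell,j)$ for $\ell\ge1$, and
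\[
q_n=\sum_{\ell,j}\mu_n(\ell,j),\qquad t_n=\sum_{\ell,j}\mu_n(\ell,j)\,\EE_j\tau_\ell .
\]
Thus $q_n$ is the stationary rate of redirected transitions. The sum $t_n$ is finite by Lemma~\ref{passage} and Assumption~\ref{GIG1}(ii).

\emph{Step 1: reduction to $q_n$.} With $g$ and $u$ as in Lemma~\ref{Lip}, the standard perturbation identity (compare \cite{M17,LL18}) reads
\[
\pi g-\pin g=\pin(P-\Pn)u=\sum_{\ell,j}\mu_n(\ell,j)\{u(n+\ell,j)-u(n,j)\}.
\]
Run the $P$-chain $\{Z_\nu\}$ from $(n+\ell,j)$ until it enters $\bbF^{\le n}$. This takes time $\tau_\ell$ and ends at level $(n-O_\ell)^+$. By Lemmas~\ref{passage} and~\ref{Lip}, for each $\varepsilon\in(0,1/2)$ there is $C_\varepsilon$, independent of $n,\ell,j,g$, such that
\[
\Bigl|u(n+\ell,j)-u(n,j)-\EE\sum_{\nu<\tau_\ell}\overline g(Z_\nu)\Bigr|\le C(1+\EE_jO_\ell)\le\varepsilon\,\EE_j\tau_\ell+C_\varepsilon .
\]
Since $\overline g\le1$, taking the supremum over $g$ gives
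\[
\tfrac12\|\pin-\pi\|\le(1+\varepsilon)t_n+C_\varepsilon q_n .
\]
For $g=e-1_n$ we have $\overline g=1-\tail(n)$ above level $n$, and so
\[
\tail(n)\ge(1-\tail(n)-\varepsilon)t_n-C_\varepsilon q_n .
\]
Hence, for all large $n$,
\begin{equation}\label{step1}
\tfrac12\|\pin-\pi\|\le\frac{1+\varepsilon}{1-2\varepsilon}\{\tail(n)+C_\varepsilon q_n\}+C_\varepsilon q_n .
\end{equation}

\emph{Step 2: estimation of $q_n$.} Let $\rho_i$ be the probability that the $P$-chain started from $(0,i)$ exceeds level $n$ before returning to level $0$. This is also the probability that an excursion of the truncated chain from $(0,i)$ contains a redirected transition.

After such a transition, and until it reaches level $0$, the level of the truncated chain evolves as $n+S_\nu-\max_{s\le\nu}S_s$. So each further redirection is a strict ascending ladder epoch of $S$. As $S_\nu\to-\infty$ from every phase, the phases at these epochs form a transient chain on a finite set. Their number therefore has finite mean.

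The truncated chain reaches level $0$ from every state, again because $S_\nu\to-\infty$. Decomposing it into excursions from level $0$, we get
\[
q_n\le C\sum_i\pin(0,i)\rho_i\le\frac{C}{\min_i\pi(0,i)}\sum_i\pi(0,i)\rho_i .
\]
The last sum is at most the stationary flow of the $P$-chain out of $\bbF^{\le n}$, which equals the flow into $\bbF^{\le n}$. Consequently, for every $L\in\bbN$,
\[
q_n\le C\sum_{\ell\ge1}\sum_j\pi(n+\ell,j)\PP_j(S_1\le-\ell)
\le C\Bigl\{\tail(n)-\tail(n+L)+\tail(n)\max_j\PP_j(S_1\le-L)\Bigr\}.
\]
Thus $q_n=O(\tail(n))$ always, and $q_n=o(\tail(n))$ if $\tail(n+1)/\tail(n)\to1$. Both assertions now follow from \eqref{step1}. The finitely many remaining $n$ are absorbed into $C$, since $\tail(n)>0$.
\end{proof}

The value $2\tail(n)$ is the error of the censored chain, which is the best augmentation \cite{ZL96} but depends on the whole of $P$. In the long-tailed case, the LC-block-augmented truncation is asymptotically as accurate.

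\subsection{Special cases}

The two-phase example of \cite[Section 5.2]{M16} has $A(k)$ of order $k^{-\alpha}$ as $k\to\infty$, where $\alpha>2$ is called $\beta_1$ there. We consider it for parameters with $\sigma<0$. Here $\det(I-\wh A(z))=1-\wh a_1(z)\wh a_2(z)$ for two distributions $a_1,a_2$ with support $\bbZ$, so Assumption~\ref{GIG1}(iii) holds. The subexponential asymptotics of \cite{KMT13} give $\tail(n)\sim cn^{-(\alpha-2)}$ for some $c>0$. By Theorem~\ref{thmGIG1},
\[
\|\pin-\pi\|\sim2cn^{-(\alpha-2)}.
\]
The bound of \cite{M16} yields only exponents below $(\alpha-2)^2/(\alpha-1)$.

A second example shows that Assumption~\ref{GIG1}(iii) cannot be dropped, even for monotone chains. Let $d=1$, $A(2)=p\in(0,1/2)$, $A(-2)=1-p$, $P(0;0)=1-p$ and $P(0;1)=P(0;2)=p/2$. Then $(1-p)\pi(k+2)=p\pi(k)$ for $k\ge1$. So $\tail(n)\asymp\varrho^{n/2}$, where $\varrho=p/(1-p)$. For even $n$, balancing the flow through $\{k+2,k+4,\dots,n\}$ gives
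\[
(1-p)\,\pin(k+2)-p\,\pin(k)=p\,\pin(n-1),\qquad k=2,4,\dots,n-2 .
\]
Subtracting the equations for $\pi$ and summing, we get $\|\pin-\pi\|\ge(n/2-1)p\,\pin(n-1)$. Monotonicity gives $\pin(0)\ge\pi(0)$, and the gambler's ruin formula on the odd levels then gives $\pin(n-1)\ge c\varrho^{n/2}$ for some $c>0$. So for even $n$ the error is at least of order $n\tail(n)$.

\section{Concluding remarks}\label{s6}

Under the drift condition of \cite{M16}, the worst-case error of the LC-block-augmented truncation of a block-monotone chain is exactly $2\Theta(R)/(1+\Theta(R))$. Its asymptotic form $2\beta H_\phi(R)/R$, relevant when $\phi$ is unbounded and sublinear, is also an asymptotic upper bound for chains without monotonicity.

Three points are not settled here. The exact value in Theorem~\ref{exact} is a supremum over all block sizes; for $d=1$ we have only the asymptotic value in Theorem~\ref{scalar}. We do not claim that the dependence on $M$ and $B$ in Theorem~\ref{dominated} is optimal. Finally, the constant in Theorem~\ref{thmGIG1} is not explicit, so Sections~\ref{s3} and~\ref{s4} remain the source of computable bounds.

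\appendix

\section{Proof of Theorem~\ref{scalar}}\label{A}

Define $y_0=1$ and $\psi(y_{k+1})=y_k+\beta$, so that $y_{k+1}-y_k=\phi(y_{k+1})+\beta$. Since $\phi(x)\to\infty$, the proof of Lemma~\ref{grid}(iv) gives $H_\phi(y_k)\sim k$, and $k/y_k\to0$. Put $v(\ell)=y_{\lceil\ell/2\rceil}$. For $n=2k-1$ we have $R_n=y_k$.

Let $Z,Z_0,Z_1,\dots$ be i.i.d.\ with support $\bbZ_+$ and $\EE v(Z)\le1+\beta$. Then $\EE Z<\infty$, because $y_k$ grows at least linearly. Consider the chain
\[
X_{\nu+1}=\max\{X_\nu-2,Z_\nu\}.
\]
It is monotone and irreducible. Since $v(X_{\nu+1})\le v((X_\nu-2)^+)+v(Z_\nu)-1$, we have $(Pv)(0)\le1+\beta$ and $(Pv)(\ell)\le\psi(v(\ell))$ for $\ell\ge1$. So $P\in\mathcal M$.

The vectors $\pi$ and $\pin$ are the laws of
\[
\max_{i\ge0}(Z_i-2i)\qquad\text{and}\qquad\max_{i\ge0}(\min\{Z_i,n\}-2i).
\]
In particular, $\pi(0)=\prod_{i\ge0}\PP(Z\le2i)\ge1-\EE Z$.

Let $n=2k-1$ and $p=\PP(Z=2k)$. For odd $\ell=n-2j\ge1$, the event that $Z_j=2k$ and $Z_i\le2i$ for all $i\ne j$ shows that $\pin(\ell)\ge p\pi(0)$. On the other hand, $\pi(\ell)\le\sum_{i\ge0}\PP(Z=\ell+2i)$. Summing over odd $\ell\in[k_0,n]$ gives
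\begin{equation}\label{odd}
\tfrac12\|\pin-\pi\|\ge p\,\pi(0)\,\#\{\ell\text{ odd}:k_0\le\ell\le n\}-\EE[Z;\,Z\text{ odd},\,Z\ge k_0].
\end{equation}

(i) Put $p_k=\beta/(y_k-1)<1$. The law with mass $p_k$ at $2k$ and the remaining mass at $0$ has $\EE v(Z)=1+\beta$. Mix it, with a small weight, with a law of full support that satisfies $\EE v(Z)\le1+\beta$. Let the weight tend to $0$ in \eqref{odd} with $k_0=1$. This gives
\[
\sup_{\mathcal M}\|\pin-\pi\|\ge2kp_k(1-2kp_k)\sim2\beta H_\phi(y_k)/y_k .
\]
The matching upper bound is \eqref{main1}.

(ii) Choose $k_1<k_2<\cdots$ with $\varepsilon_{2k_r-1}\le4^{-r}$, and put $c=\min\{\beta,1\}/2$. Give $Z$ mass $c4^{-\ell}/y_\ell$ at each $\ell\ge1$, additional mass $c2^{-r}/y_{k_r}$ at each $2k_r$, and the remaining mass at $0$. Then $Z$ has support $\bbZ_+$ and $\EE v(Z)\le1+2c\le1+\beta$.

Take $k=k_0=k_r$ in \eqref{odd}. Since $k\ge r$, we have $\sum_{\ell\ge k}\ell4^{-\ell}\le2^{1-k}\le2^{1-r}$, and hence
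\[
\tfrac12\|\pin-\pi\|\ge\frac{c2^{-r}}{y_k}\Bigl(\frac{k\pi(0)}2-2\Bigr).
\]
As $\pi(0)>0$ and $k\sim H_\phi(y_k)$, the right side exceeds $4^{-r}H_\phi(y_k)/y_k$ for all large $r$. \qed

\section{Proof of Lemma~\ref{Lip}}\label{B}

The cycle formula gives $u(o)=0$, and conditioning on the first step gives $(I-P)u=\overline g$. Since $|\overline g|\le1$, the function $u$ is bounded on level $0$, uniformly in $g$.

Let $G(\ell)$, $\ell\ge1$, have entries $\PP_i(S_{\tau_1}=-\ell,\,J_{\tau_1}=j)$. Put $\wh G(z)=\sum_\ell G(\ell)z^\ell$ and $G=\wh G(1)$. By Lemma~\ref{passage}, $G$ is stochastic and $\sum_\ell\ell G(\ell)$ is finite. Write $u_k=(u(k,i))_{i\in\bbD}$ for $k\ge1$, and set $u_k=0$ for $k\le0$. Stopping the chain when it first goes below its initial level gives
\begin{equation}\label{renewal}
u_k=r_k+\sum_{\ell\ge1}G(\ell)u_{k-\ell},\qquad k\ge1 .
\end{equation}
Here $r_k$ collects the sum of $\overline g$ before that time and the contribution of direct entries to level $0$. So $|r_k|\le Ce$, uniformly in $k$ and $g$.

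We claim that
\begin{equation}\label{summable}
(1-z)(I-\wh G(z))^{-1}\ \text{ has absolutely summable Taylor coefficients.}
\end{equation}
For $d=1$ this is the classical argument of Erd\H{o}s, Feller and Pollard \cite{EFP49}. It rests on Wiener's lemma: if a power series with absolutely summable coefficients has no zero in $|z|\le1$, then its reciprocal has absolutely summable coefficients.

Suppose that $|z|=1$ and $\wh G(z)x=x$. Then $z^{-S_\nu}x(J_\nu)$ is a bounded martingale along the strict descending ladder epochs. For $\ell\ge1$, the time $\tau_\ell$ is one of the first $\ell$ such epochs. Hence
\[
x(i)=\EE_i\bigl[z^{-S_{\tau_\ell}}x(J_{\tau_\ell})\bigr].
\]
This also holds for $\ell\le0$, when $\tau_\ell=0$. Take $\ell=1$, condition on $(S_1,J_1)$, and apply the identity with $\ell=S_1+1$. We get $x=\wh A(1/z)x$. By Assumption~\ref{GIG1}, $x=0$ if $z\ne1$, and $x$ is a multiple of $e$ if $z=1$.

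Let $D(z)=\det(I-\wh G(z))$. For $|z|<1$ the row sums of $|\wh G(z)|$ are less than $1$. So $z=1$ is the only zero of $D$ in $|z|\le1$. Since $I-G$ has a one-dimensional kernel, $\operatorname{adj}(I-G)=c\,e\gamma$, where $c\ne0$ and $\gamma$ is the stationary vector of $G$. Therefore
\[
D'(1)=-c\,\gamma\wh G'(1)e\ne0 .
\]
The coefficients of $D$ have a finite absolute first moment. So $D(z)/(1-z)$ has absolutely summable coefficients and no zero in $|z|\le1$. Wiener's lemma and the adjugate formula now prove \eqref{summable}.

By \eqref{renewal}, as formal power series,
\[
\sum_{k\ge1}(u_k-u_{k-1})z^k=(1-z)(I-\wh G(z))^{-1}\sum_{k\ge1}r_kz^k .
\]
With \eqref{summable}, this gives $|u_k-u_{k-1}|\le Ce$ for all $k\in\bbZ$. It follows that
\[
(I-G)u_k=r_k+\sum_{\ell\ge1}G(\ell)(u_{k-\ell}-u_k)
\]
is bounded, uniformly in $k$ and $g$. The kernel of $I-G$ is spanned by $e$, so $|u(k,i)-u(k,j)|\le C$. These two estimates and the bound on level $0$ prove the lemma. \qed

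\begin{thebibliography}{99}
\bibitem{Asm03} S. Asmussen, \emph{Applied Probability and Queues}, 2nd ed., Springer, 2003.
\bibitem{DFMS04} R. Douc, G. Fort, E. Moulines and P. Soulier, Practical drift conditions for subgeometric rates of convergence, \emph{Ann. Appl. Probab.} 14 (2004), 1353--1377.
\bibitem{EFP49} P. Erd\H{o}s, W. Feller and H. Pollard, A property of power series with positive coefficients, \emph{Bull. Amer. Math. Soc.} 55 (1949), 201--204.
\bibitem{GZ25} P. W. Glynn and Z. Zheng, A regeneration-based a posteriori error bound for a Markov chain stationary distribution truncation algorithm, arXiv:2505.03157.
\bibitem{IG22} A. Infanger and P. W. Glynn, A new truncation algorithm for Markov chain equilibrium distributions with computable error bounds, arXiv:2208.14406.
\bibitem{IGL22} A. Infanger, P. W. Glynn and Y. Liu, On convergence of general truncation-augmentation schemes for approximating stationary distributions of Markov chains, arXiv:2203.15167.
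\bibitem{KMT13} T. Kimura, H. Masuyama and Y. Takahashi, Subexponential asymptotics of the stationary distributions of GI/G/1-type Markov chains, \emph{Stoch. Models} 29 (2013), 190--239.
\bibitem{LZ00} H. Li and Y. Q. Zhao, Stochastic block-monotonicity in the approximation of the stationary distribution of infinite Markov chains, \emph{Stoch. Models} 16 (2000), 313--333.
\bibitem{Liu10} Y. Liu, Augmented truncation approximations of discrete-time Markov chains, \emph{Oper. Res. Lett.} 38 (2010), 218--222.
\bibitem{LL18} Y. Liu and W. Li, Error bounds for augmented truncation approximations of Markov chains via the perturbation method, \emph{Adv. Appl. Probab.} 50 (2018), 645--669.
\bibitem{M15} H. Masuyama, Error bounds for augmented truncations of discrete-time block-monotone Markov chains under geometric drift conditions, \emph{Adv. Appl. Probab.} 47 (2015), 83--105.
\bibitem{M16} H. Masuyama, Error bounds for augmented truncations of discrete-time block-monotone Markov chains under subgeometric drift conditions, \emph{SIAM J. Matrix Anal. Appl.} 37 (2016), 877--910.
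\bibitem{M17} H. Masuyama, Error bounds for last-column-block-augmented truncations of block-structured Markov chains, \emph{J. Oper. Res. Soc. Japan} 60 (2017), 271--320.
\bibitem{MKK18} H. Masuyama, Y. Katsumata and T. Kimura, A subgeometric convergence formula for finite-level M/G/1-type Markov chains: via a block-decomposition-friendly solution for the Poisson equation of deviation matrix, arXiv:1809.03179.
\bibitem{MRS20} F. Medina-Aguayo, D. Rudolf and N. Schweizer, Perturbation bounds for Monte Carlo within Metropolis via restricted approximations, \emph{Stochastic Process. Appl.} 130 (2020), 2200--2227.
\bibitem{OM23} K. Ouchi and H. Masuyama, A subgeometric convergence formula for total-variation error of the level-increment truncation approximation of M/G/1-type Markov chains, arXiv:2302.11181.
\bibitem{Twe98} R. L. Tweedie, Truncation approximations of invariant measures for Markov chains, \emph{J. Appl. Probab.} 35 (1998), 517--536.
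\bibitem{ZL96} Y. Q. Zhao and D. Liu, The censored Markov chain and the best augmentation, \emph{J. Appl. Probab.} 33 (1996), 623--629.
\end{thebibliography}

\end{document}
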